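\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Symmetric hypersurfaces in $\mathbb C^2$]
{Normal forms for symmetric hypersurfaces in $\mathbb C^2$
by restriction to a real plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kol\'a\v r constructed a complete normal form for Levi degenerate
hypersurfaces in $\mathbb C^2$ with a tube model. He used it to
normalize symmetric hypersurfaces and to find all biholomorphic maps
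between tubes. We give short proofs. When a transformation is
described by its values on a totally real plane, the Chern--Moser
operator becomes triangular, and one formula yields the tubular, the
rigid and the nontransversal normal forms. The maps between tubes are
found directly, with no normal form. The original uniqueness
statements for the rigid and nontransversal forms need an additional
hypothesis. We give counterexamples and prove sharp versions.
\end{abstract}
\maketitle

\section{Introduction}

Since Poincar\'e \cite{Po}, a standard way to decide whether two real
hypersurfaces are locally biholomorphic has been to simplify their
equations until almost no freedom is left in the coordinates. Chern
and Moser \cite{CM} did this at Levi nondegenerate points, and
Kol\'a\v r \cite{Ko1} at points of finite type in $\mathbb C^2$.

Such coordinates may hide a symmetry which moves the base point.
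Stanton \cite{S} found a normalization of rigid hypersurfaces which
keeps the symmetry visible, and it classifies them unless the model is
the tube $\im w=(\re z)^k$. That case is the subject of Kol\'a\v r's
paper \cite{Ko}. Its main theorem says that every hypersurface with a
tube model has a formal normal form, the t-normal form, and that the
normalizing map is unique up to a dilation. Its main application
answers a question of Hanges: biholomorphic maps between Levi
degenerate tubes of finite type are linear.

Later, Ezhov, Kol\'a\v r and Schmalz \cite{EKS1,EKS2} obtained
canonical equations for each type of symmetry algebra, by normalizing
the equation and its symmetries together. Kossovskiy and Zaitsev
\cite{KZ1,KZ2} constructed other normal forms for the tube model, and
proved convergence under a geometric condition. In \cite{Ko,KZ1,KZ2}
the linearized problem is solved by expanding the unknown map in powers
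of $z$. Each coefficient then appears in several equations, which have
to be listed and disentangled case by case.

We take as unknowns the real and imaginary parts of the map on the
plane $\{\re z=\im w=0\}$. The linearized operator then has the closed
form \eqref{closed}, which is triangular with respect to the powers of
$\re z$. The proof needs no formula for an individual Taylor
coefficient, and the same computation serves for all three normal
forms. Restriction to this plane also answers Hanges' question by two
Taylor expansions and two differentiations.

The remaining ingredients are borrowed. The induction on weight is
that of \cite{CM}, and the normal form conditions are those of
\cite{Ko}. The plane occurs in \cite{KZ1} as the straightened Levi
degeneracy set. Studying a symmetry through its lowest weighted
component is standard, see \cite{KM}, and following a symmetry through
the normalization is the method of \cite{EKS2}.

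Section 2 fixes notation. The main theorem is proved in Section 3, and
its rigid version in Section 4. Section 5 treats tubes, and its
proposition is independent of the rest of the paper. Sections 6 and 7
deal with uniqueness for rigid hypersurfaces and with nontransversal
symmetries. Propositions and corollaries carry the same numbers as in
the arXiv text of \cite{Ko}, to which all our comparisons refer.
Propositions 6.1, 6.2 and 7.2 of that text are false as stated, by
Examples \ref{ex1} and \ref{ex2}, and we prove corrected statements.
We claim no novelty for the hypersurfaces in these examples, which
belong to the classes studied in \cite{EKS1,EKS2}. Section 8 of
\cite{Ko} concerns a different normal form and is not discussed.

\section{Preliminaries}

Fix $k\ge3$ and write $z=x+iy$, $w=u+iv$. The variables $z,x,y$ have
weight $1$, the variables $w,u$ have weight $k$, and a subscript
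$\mu$ denotes the part of weight $\mu$. A hypersurface $M$ \emph{with a
tube model} is one given by
\begin{equation}\label{M}
v=F(x,y,u)=x^k+\sum_{\mu>k}F_\mu(x,y,u).
\end{equation}
The model $v=x^k$ is denoted by $T_k$. The \emph{dilations} are the
maps $(\delta z,\delta^kw)$ with $\delta\in\R^*$.

Outside Section 5, all series may be formal. An \emph{equivalence} is
an invertible map fixing the origin and taking one hypersurface to
another. By Baouendi, Ebenfelt and Rothschild \cite{BER}, a formal
equivalence between real analytic hypersurfaces of finite type in
$\mathbb C^2$ converges. So formal classification gives holomorphic
classification, as in \cite{Ko}. None of our proofs uses this result.

We identify a pair $\xi=(f,g)$ of series in $z,w$ with the vector field
$f\partial_z+g\partial_w$, and call $\xi_\mu=(f_{\mu-k+1},g_\mu)$ its
component of \emph{level} $\mu$. Thus $\partial_w$, $i\partial_z$ and
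$E=z\partial_z+kw\partial_w$ have levels $0$, $k-1$ and $k$. Let $\G$
be the group of maps $\id+\xi$ for which $\xi$ has only levels greater
than $k$.

\begin{lemma}\label{factor}
An equivalence between hypersurfaces of the form \eqref{M} is an
element of $\G$ followed by a dilation.
\end{lemma}

\begin{proof}
Let $(P,Q)$ map $M$ to $v=F^*$, so that
$\im Q=F^*(\re P,\im P,\re Q)$ on $M$. If $Q$ began with $qz^\nu$,
$\nu<k$, the right side would have no terms of weight $\nu$, which
forces $q=0$. So $P=pz+\cdots$ and $Q=rw+qz^k+\cdots$, with $pr\ne0$.
In weight $k$ we get
\[
\im\bigl(r(u+ix^k)+qz^k\bigr)=(\re pz)^k .
\]
Hence $r$ is real, and the Laplacian in $z$ gives
$rx^{k-2}=|p|^2(\re pz)^{k-2}$. Since $k>2$, $p$ is real and $r=p^k$.
Then $q=0$.
\end{proof}

The image $v=F^*$ of $M$ under $\id+\xi\in\G$ is given by
\begin{equation}\label{trans}
F^*(x+\re f,\;y+\im f,\;u+\re g)=F+\im g,
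\end{equation}
with $f,g$ evaluated at $(z,u+iF)$. The substitution on the left
changes each variable by terms of higher weight. So $F^*$ is uniquely
determined and again has the form \eqref{M}. Up to weight $\mu$, the
components of $\xi$ above level $\mu$ do not occur in \eqref{trans},
and $\xi_\mu$ occurs only through $\im g$ and $(x+\re f)^k$. Therefore
\begin{equation}\label{rec}
F^*_\mu=R_\mu+L\xi_\mu,\qquad
L(f,g)=\bigl(\im g-kx^{k-1}\re f\bigr)\big|_{w=u+ix^k},
\end{equation}
where $R_\mu$ is the weight $\mu$ part of the transform of $F$ by
$\id+\sum_{\nu<\mu}\xi_\nu$. The Chern--Moser operator $L$ is real
linear and takes level $\mu$ to weight $\mu$.

\section{The tubular normal form}

Let $\pi$ be the projection on real series which keeps the monomials
$x^jy^lu^m$ with
\[
j\in\{0,1,k-1,k\},\qquad\text{or}\qquad j=2k-1,\ l\le1,
\]
and deletes all others.

\begin{definition}
$M$ is in \emph{t-normal form} if $\pi(F-x^k)=0$.
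\end{definition}

\begin{lemma}\label{key}
The operator $\pi L$ maps onto the image of $\pi$, and its kernel is
spanned over $\R$ by $\partial_w$, $i\partial_z$ and $E$. In
particular, for $\mu>k$ it is a bijection from the pairs of level $\mu$
to the polynomials of weight $\mu$ in the image of $\pi$.
\end{lemma}

\begin{proof}
Write
\[
g(iy,u)=a+ib,\qquad f(iy,u)=c+id .
\]
Then $a,b,c,d$ are four arbitrary real series in $y,u$, and they
determine $(f,g)$. Put $D=x^k\partial_u-x\partial_y$. Taylor's formula
reads $h(x+iy,u+ix^k)=e^{iD}\,[h(iy,u)]$ for any series $h(z,w)$. As
$D$ commutes with multiplication by $x$,
\begin{equation}\label{closed}
L(f,g)=(\cos D)\,(b-kx^{k-1}c)+(\sin D)\,(a+kx^{k-1}d).
\end{equation}
There is a unique decomposition
\[
a=a_0+A(u),\qquad d=d_0+B(u)+\tfrac1k\,yA'(u)
\]
with $a_0$ and $d_0$ divisible by $y$. By \eqref{closed}, the unknowns
contribute to $L(f,g)$ as follows:
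\begin{equation}\label{table}
\begin{array}{c|l}
b     & b+O(x)\\[2pt]
a_0   & -x\,\partial_ya_0+O(x^2)\\[2pt]
c     & -kx^{k-1}c+O(x^k)\\[2pt]
d_0   & -kx^{k}\,\partial_yd_0+O(x^{k+1})\\[2pt]
A,\,B & x^{2k-1}(kB'+yA'')+O(x^{2k}).
\end{array}
\end{equation}
The first four rows just use $D=-x\partial_y+O(x^2)$. In the last row
the data are affine in $y$, so $\sin D$ may be replaced by $D$ modulo
$x^{2k}$, and
\[
DA+x^{k-1}D(kB+yA')=x^kA'+x^{2k-1}(kB'+yA'')-x^kA' .
\]

Since $0<1<k-1<k<2k-1$, the table is triangular. If $\pi L(f,g)$ is
prescribed arbitrarily, its coefficients of $1$, $x$, $x^{k-1}$,
$x^k$, $x^{2k-1}$ determine in turn $b$, $a_0$, $c$, $d_0$ and the pair
$(B',A'')$, with no compatibility condition. The constants $A(0)$,
$B(0)$, $A'(0)$ remain free, and they give the multiples of
$\partial_w$, $i\partial_z$, $E$. These three fields have levels at
most $k$, which proves the last assertion.
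\end{proof}

\begin{proposition}\label{main}
For every hypersurface \eqref{M}, exactly one element of $\G$ takes it
to t-normal form.
\end{proposition}

\begin{proof}
By \eqref{rec}, the condition is $\pi L\xi_\mu=-\pi R_\mu$ for all
$\mu>k$. The right side involves only lower components of $\xi$, so
Lemma \ref{key} determines $\xi_{k+1},\xi_{k+2},\dots$ one after
another.
\end{proof}

\begin{remark}
The same proof allows $\pi F^*_\mu$ to be prescribed arbitrarily for
all $\mu>k$. This contains \cite[Remark 3.1]{Ko}.
\end{remark}

\begin{corollary}\label{complete}
Every equivalence between hypersurfaces in t-normal form is a dilation.
\end{corollary}

\begin{proof}
Dilations preserve the t-normal form. Apply Lemma \ref{factor} and the
uniqueness in Proposition \ref{main}.
\end{proof}

\section{The rigid normal form}

The hypersurface \eqref{M} is \emph{rigid} if $F$ is independent
of $u$.

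\begin{definition}
A rigid $M$ is in \emph{rigid t-normal form} if $F-x^k$ contains no
monomial $x^jy^l$ with $j\in\{0,1,k-1,k\}$.
\end{definition}

\begin{lemma}\label{rigid}
For every rigid $M$, exactly one element of $\G$ of the form
\begin{equation}\label{rigidmap}
z^*=z+f(z),\qquad w^*=w+g(z)
\end{equation}
takes it to rigid t-normal form.
\end{lemma}

\begin{proof}
These maps commute with translations in $u$, so $F^*$ and $R_\mu$ are
independent of $u$. They correspond to series $a,b,c,d$ in $y$ alone.
Then $A$ and $B$ are constants, which vanish at levels above $k$. The
first four rows of \eqref{table} determine $b,a_0,c,d_0$, and the
induction of Proposition \ref{main} applies.
\end{proof}

\section{Biholomorphic maps between tubes}

After a real affine change of the base, a tube of type $k$ is given by
$v=F(x)$, where $F$ vanishes to order exactly $k$ at $0$. The following
proof needs only smoothness of $F$.

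\begin{proposition}\label{tubes}
Let $M_1$ and $M_2$ be the tubes $v=F(x)$ and $v=G(x)$, where $F$ and
$G$ are smooth and vanish to order exactly $k\ge3$ at $0$. The local
biholomorphisms which fix the origin and map $M_1$ to $M_2$ are the
maps
\[
z^*=az+ibw,\qquad w^*=cw,\qquad a,c\in\R^*,\ b\in\R,
\]
for which $G(ax-bF(x))=cF(x)$.
\end{proposition}

\begin{proof}
For a linear map of this form, the last identity says precisely that
$M_1$ goes to $M_2$. It remains to show that every equivalence $(P,Q)$
has this form. Let $c_1x^k$ and $c_2x^k$ be the leading terms of $F$
and $G$.

The Levi form of $M_1$ vanishes where $F''(x)=0$. Near the origin this
set is the totally real plane $\Sigma=\{x=v=0\}$, and the same holds
for $M_2$. So $(P,Q)$ preserves $\Sigma$, that is, $\re P=\im Q=0$ on
$\Sigma$. Differentiating along $\Sigma$, we see that $P_z$, $iQ_z$ and
$Q_w$ are real there. Recall that a holomorphic function which vanishes
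on $\Sigma$ is zero.

Expand in $x$ the identity
\begin{equation}\label{tubeeq}
\im Q=G(\re P)\qquad\text{at }(z,w)=(iy+x,\;u+iF(x)).
\end{equation}
The right side is $c_2P_z(iy,u)^kx^k+O(x^{k+1})$, and the left side is
$x\im Q_z(iy,u)+O(x^2)$. Hence $Q_z=0$ on $\Sigma$, and $Q=Q(w)$. The
left side is then $c_1Q'(u)x^k+O(x^{k+1})$, so
\begin{equation}\label{power}
c_1Q'(w)=c_2P_z^{\,k}
\end{equation}
on $\Sigma$, and therefore everywhere. Thus $P=A(w)z+iB(w)$, where $A$
and $B$ are real on the real axis.

For small $x\ne0$ the image point is off $\Sigma$, so $G'(\re P)\ne0$,
and the values $w=u+iF(x)$ fill an open set. Differentiating
\eqref{tubeeq} in $y$ gives $\im A(w)=0$ on this set, so $A$ is a real
constant $a$. By \eqref{power}, $Q=cw$ with $c$ real. The left side of
\eqref{tubeeq} is now $cF(x)$, and differentiating in $u$ gives
$\im B'(w)=0$. Hence $B=bw$ with $b$ real. Finally $ac\neq0$, because
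the map is invertible.
\end{proof}

\begin{corollary}\label{tubenf}
A tube $v=F(x)=x^k+O(x^{k+1})$ is taken to t-normal form by a linear
map, and its t-normal form is again a tube.
\end{corollary}

\begin{proof}
The map $(z+ihw,w)$, $h\in\R$, takes it to the tube $v=F^*(x)$ with
$F^*(x-hF(x))=F(x)$. This adds $kh$ to the coefficient of $x^{2k-1}$,
which is the only one to be normalized.
\end{proof}

\section{Nontubular rigid hypersurfaces}

A \emph{symmetry} of $M$ is a vector field $Z=(f,g)$ whose real part is
tangent to $M$. This means that
\[
L_FZ:=\bigl(\im g-F_x\re f-F_y\im f-F_u\re g\bigr)\big|_{w=u+iF}=0 .
\]
It is \emph{transversal} if $g(0)\ne0$, and \emph{nontransversal} if
$g(0)=0\ne f(0)$. Equivalences carry symmetries to symmetries, and
elements of $\G$ do not change their lowest components.

\begin{lemma}\label{sym}
The lowest component of a nonzero symmetry is a real multiple of
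$\partial_w$, $i\partial_z$ or $E$. If $M$ is not equivalent to $T_k$,
then $E$ does not occur, so a symmetry vanishing at the origin is zero.
\end{lemma}

\begin{proof}
For any field $\eta$ with lowest component $\eta_\nu$, we have
$L_F\eta=L\eta_\nu$ modulo weights above $\nu$. So the first claim
follows from Lemma \ref{key}. Now let $Z$ be a symmetry with lowest
component $E$. We may assume that $M$ is in t-normal form. Then
$L_FE=\sum_{\mu>k}(k-\mu)F_\mu$ is killed by $\pi$, so
$\pi L_F(Z-E)=0$. As $Z-E$ has only levels above $k$, Lemma \ref{key}
gives $Z=E$. Hence $L_FE=0$ and $F=x^k$.
\end{proof}

If the lowest component of a symmetry $Z$ is $\partial_w$, then the map
$(z,w)\mapsto\exp(wZ)(z,0)$ belongs to $\G$, by a count of weights. Its
inverse straightens $Z$ to $\partial_w$, and so makes $M$ rigid. If the
lowest component is $i\partial_z$, the inverse of
$(z,w)\mapsto\exp(-izZ)(0,w)$ likewise makes $F$ independent of $y$.

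\begin{proposition}\label{rigiduniq}
An equivalence $\Psi\colon M_1\to M_2$ between hypersurfaces in rigid
t-normal form is a dilation in each of the following cases:
\begin{enumerate}
\item[(a)] $M_1$ has no nontransversal symmetry;
\item[(b)] $M_1$ is not equivalent to $T_k$, and neither equation
contains the monomial $x^{2k-1}$.
\end{enumerate}
If a rigid hypersurface has a nontransversal symmetry, then every real
number, and in particular zero, is the coefficient of $x^{2k-1}$ in one
of its rigid t-normal forms.
\end{proposition}

\begin{proof}
By Lemma \ref{factor} we may take $\Psi=\id+\xi\in\G$. Let $v=F$ and
$v=F^*$ be the two equations. Then
$\pi(F^*-F)=k\tau x^{2k-1}+\sigma x^{2k-1}y$ for some
$\tau,\sigma\in\R$. Since $L(i\tau w,0)=k\tau x^{2k-1}$, formula
\eqref{rec} and Lemma \ref{key} give $\xi=(i\tau w,0)$ modulo levels
$\ge2k$. So the symmetry $Z=\Psi^*\partial_w-\partial_w$ of $M_1$
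satisfies
\begin{equation}\label{value}
Z(0)=-\tau\,i\partial_z .
\end{equation}
In both cases (a) and (b), $\tau=0$ and $M_1$ is not equivalent to
$T_k$. Hence $Z=0$ by Lemma \ref{sym}. This means that $\Psi$ has the
form \eqref{rigidmap}, and $\Psi=\id$ by Lemma \ref{rigid}.

Now suppose that $M_1$ has a symmetry $Y$ with $Y(0)=i\partial_z$. For
$t\in\R$, straighten $\partial_w-tY$ and apply Lemma \ref{rigid}. The
resulting $\Psi\in\G$ leads to a rigid t-normal form and has $Z=-tY$.
By \eqref{value}, it adds $kt$ to the coefficient of $x^{2k-1}$.
\end{proof}

Thus every rigid hypersurface not equivalent to $T_k$ has a rigid
normalization which is unique up to a dilation. In
\cite[Proposition 6.1]{Ko}, condition (a) is replaced by the assumption
that $M_1$ is not equivalent to a tube. This is not enough.

\begin{example}\label{ex1}
The rigid hypersurface
\[
v=x^k+\frac{x^{k+1}}{1+y}
\]
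is in t-normal form and is not a tube. By Corollaries \ref{complete}
and \ref{tubenf}, it is not equivalent to a tube. It has the
nontransversal symmetry $(z+i)\partial_z+kw\partial_w$. The
biholomorphic substitution $z+i=(z^*+i)e^{w^*}$, $1+kw=e^{kw^*}$ turns
its equation into
\[
\tfrac1k\sin kv^*=p^k+p^{k+1}/q,\qquad p+iq=(z^*+i)e^{iv^*}.
\]
This does not involve $u^*$. Since $p=x^*+O(v^*)$, its solution is
$v^*=(x^*)^k+O((x^*)^{k+1})$. So two rigid t-normal forms are related
by a map which is not even a composition of a dilation and a map
\eqref{rigidmap}.
\end{example}

A rigid hypersurface is in \emph{Stanton's normal form} \cite{S} if
$F-x^k$, written in $z$ and $\bar z$, has no terms of degree $0$ or $1$
in $\bar z$. This form is reached by a map \eqref{rigidmap}, so Example
\ref{ex1} also contradicts \cite[Proposition 6.2]{Ko}. The correct
statement is the following.

\begin{proposition}
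Let $M_1,M_2$ be rigid, and let $M_1$ have no nontransversal symmetry.
Then every equivalence $M_1\to M_2$ is a map \eqref{rigidmap} followed
by a dilation. If both are in Stanton's normal form, it is a dilation.
\end{proposition}

\begin{proof}
The maps \eqref{rigidmap} form a group normalized by the dilations, so
the first claim follows from Lemma \ref{rigid} and Proposition
\ref{rigiduniq}(a). Suppose that a nontrivial map \eqref{rigidmap}
joins two Stanton normal forms, and let
$\xi_\mu=(\alpha z^n,\beta z^{n+k-1})$, $n\ge2$, be its lowest
component. By \eqref{rec}, $L\xi_\mu$ has no terms of degree $0$ or $1$
in $\bar z$. Its coefficient of $z^{n+k-2}\bar z$ is
$-k(k-1)2^{-k}\alpha$. So $\alpha=0$, and then $\beta=0$, a
contradiction.
\end{proof}

\section{Nontransversal symmetries}

As shown after Lemma \ref{sym}, a hypersurface with a nontransversal
symmetry can be written as
\begin{equation}\label{nt}
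v=x^k+\sum_{j\ge0}X_j(u)x^j,
\end{equation}
where the sum has only weights above $k$.

\begin{definition}
The hypersurface \eqref{nt} is in \emph{normal form} if
$X_0=X_{k-1}=X_k=X_{2k-1}=0$.
\end{definition}

\begin{proposition}\label{ntex}
For every hypersurface \eqref{nt}, exactly one element of $\G$ of the
form $(z+f(w),\,w+g(w))$ takes it to normal form.
\end{proposition}

\begin{proof}
These maps commute with translations in $y$, so $F^*$ and $R_\mu$ are
independent of $y$. Now $a,b,c,d$ are series in $u$ alone, and
\eqref{closed} becomes
\[
L(f,g)=b-kx^{k-1}c+x^ka'+kx^{2k-1}d'+O(x^{2k}).
\]
At levels above $k$ we have $a(0)=d(0)=0$. So the four displayed
coefficients can be prescribed freely and determine $(f,g)$, and the
induction of Proposition \ref{main} applies.
\end{proof}

\begin{proposition}\label{ntuniq}
Let $M_1,M_2$ be hypersurfaces \eqref{nt} in normal form, not
equivalent to $T_k$. Then every equivalence $\Psi\colon M_1\to M_2$ is
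a dilation.
\end{proposition}

\begin{proof}
By Lemma \ref{factor} we may take $\Psi=\id+\xi\in\G$. The symmetry
$\Psi^*(i\partial_z)-i\partial_z$ of $M_1$ vanishes at the origin, so it
is zero by Lemma \ref{sym}. Hence $\xi$ is independent of $z$, and
$\xi=0$ by Proposition \ref{ntex}.
\end{proof}

The exclusion of $T_k$ is missing in \cite[Proposition 7.2]{Ko}, and it
is necessary.

\begin{example}\label{ex2}
The map $z^*=i\log(1-iz)$, $w^*=w(1-iz)^{-k}$ belongs to $\G$ and takes
the symmetry $i\partial_z+E$ of $T_k$ to $i\partial_z$. So the image of
$T_k$ has the form \eqref{nt}. Normalize it by Proposition \ref{ntex}.
The composite map joins two normal forms, and it is not a dilation,
because its second component contains the term $ikzw$.
\end{example}

By Lemma \ref{sym}, a hypersurface \eqref{M} with a nonzero symmetry is
equivalent to $T_k$ or has a transversal or nontransversal symmetry.
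Propositions \ref{rigiduniq} and \ref{ntuniq} therefore complete the
classification. Either the hypersurface is equivalent to $T_k$, or it
has a normal form, unique up to a dilation, in which a symmetry is a
translation.

\end{document}
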